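# A one-substitution proof of invariance and entropy stability for ALE finite element schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guermond, Popov, Saavedra and Yang proved that their two arbitrary Lagrangian–Eulerian (ALE) schemes preserve every convex invariant set of a hyperbolic system and satisfy every local entropy inequality. We obtain both results, for both schemes, from one substitution in the conservative update. The proof needs no non-conservative form, no invariance theory for translated fluxes, no bar states and no separate entropy computation. It works under a weaker time-step restriction, which is optimal for linear transport. We also correct two slips in the arXiv statements and show that the corrections are necessary.

## 1. Known results and what is new

The main results of [1] are the local invariance theorem (§5.2) and the discrete entropy inequality (§5.4). All references to [1] are to the arXiv version.

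The proof there extends the *bar-state* argument of Guermond and Popov [2], which builds on Lax [3], Hoff [4] and Perthame and Shu [5]. The shortest accounts of that argument that I know are [6, §3.2] and [7, §2.3], both for fixed meshes. It remains the argument used in 2026 [8, Proposition 3.1]. The other standard route, Lax–Friedrichs splitting, needs an extra hypothesis on the invariant set and so does not give the general theorem; see the survey [9, §3].

On a moving mesh, the bar-state proof has five steps.

1. Convert the scheme to non-conservative form.
2. Regroup it around auxiliary bar states, defined by dividing by the viscosities $d_{ij}$.
3. Identify each bar state with an average, at a fictitious time, of a Riemann solution for a translated flux $f(u)-u\otimes W_j$.
4. Transfer invariant sets and entropy pairs to the translated fluxes, and extend invariance from the Riemann fan to larger intervals.
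5. Carry out a second computation for the entropy and convert back to conservative form.

**What is new.** We replace these five steps by one observation. The flux jump between two states is a linear combination of those states and their average over the Riemann fan. Substituting this combination removes the flux from the scheme and leaves a weighted sum of states in the invariant set. The mesh velocity enters only the weights. Performed for a general entropy pair, the substitution gives a single inequality, (8) below. Its cases $\eta=1$, $\eta=u$ and $\eta$ convex give the sum of the weights, the invariance and the entropy inequality.

Two classical facts, which [1] also needs, remain. Both are proved below.

- The integral relation across a Riemann fan, as used by Harten, Lax and van Leer [10].
- The discrete geometric conservation law; see [11] for its role in stability. One determinant expansion replaces the Liouville and mass-transformation lemmas of [1].

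Convex decompositions with one-sided wave speeds are familiar for Godunov-type finite volume schemes [10, 12, 13], and I claim no novelty for that idea. The contribution is its direct use on the conservative ALE update, which gives the shorter proof and the weaker condition (C3).

## 2. Setting and statement

### The system

Consider $\partial_tu+\operatorname{div}f(u)=0$ on $\mathbb R^D$ or a torus, with $u$ taking values in a convex state space in $\mathbb R^p$. An *entropy pair* $(\eta,q)$ consists of a convex function $\eta$ and a flux $q$ such that $(q\cdot n)'=\eta'\,(f\cdot n)'$ for all $n$. In particular, $\pm(1,0)$ and $\pm(u_k,f_k)$, $1\le k\le p$, are entropy pairs.

We make the assumptions of [1]. For states $u_L,u_R$ in an admissible set $\mathcal A$ and a unit vector $n$, the Riemann problem for $\partial_tu+\partial_x(f(u)\cdot n)=0$ has a unique solution satisfying

$$\partial_t\eta(u)+\partial_x(q(u)\cdot n)\le0 \tag{1}$$

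in distributions for all entropy pairs. By uniqueness and scaling, $u=v(x/t)$. There are speeds $\lambda_L\le\lambda_R$ such that $v=u_L$ on $(-\infty,\lambda_L)$ and $v=u_R$ on $(\lambda_R,\infty)$. The *fan average* is

$$H=\frac1{\lambda_R-\lambda_L}\int_{\lambda_L}^{\lambda_R}v(\xi)\,d\xi,$$

with the convention $H=u_L$ if $\lambda_L=\lambda_R$.

A convex set $B\subset\mathcal A$ is *invariant* if $H\in B$ for all $u_L,u_R\in B$ and all $n$. It need not be open or closed.

### The two schemes

Consider one time step $[0,\tau]$. At time $0$ we have continuous finite element shape functions $\psi_j\ge0$ with $\sum_j\psi_j=1$, states $U_j$, and a mesh velocity $W=\sum_jW_j\psi_j$. Define

$$\varphi_j(x+tW(x),t)=\psi_j(x),\qquad m_i(t)=\int\varphi_i(x,t)\,dx,$$

$$c_{ij}=\sum_l\omega_l\int\varphi_i(x,t_l)\nabla\varphi_j(x,t_l)\,dx .$$

Here $t_l\in[0,\tau]$, $\omega_l\ge0$ and $\sum_l\omega_l=1$.

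Fix an index $i$. The two versions differ in the quadrature and in the old and new masses $M,M^+$ attached to $i$.

- **Version 1.** The only quadrature point is $t=0$, so only the functions $\psi_j$ are used. The mass $M$ is inherited from the previous step (initially it is $\int\psi_i$), and $M^+=M+\tau\int\psi_i\operatorname{div}W$.
- **Version 2.** The maps $x\mapsto x+tW(x)$, $0\le t\le\tau$, are invertible and are diffeomorphisms on each cell. The quadrature gives the exact mean over $[0,\tau]$ of polynomials of degree at most $D-1$. The masses are $M=m_i(0)$ and $M^+=m_i(\tau)$.

As in [1], we require $M^+>0$.

Integration by parts gives $c_{ij}=-c_{ji}$, so $c_{ii}=0$. Let $N=\{j:c_{ij}\neq0\}$; the other indices contribute nothing to the fluxes or the viscosity. **Unlabelled sums run over $j\in N$.** The partition of unity gives

$$\sum c_{ij}=0. \tag{2}$$

For $j\in N$, take the Riemann problem with $u_L=U_i$, $u_R=U_j$ and $n=c_{ij}/|c_{ij}|$. Let $H_j$ be its fan average, and put

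$$a_j=\lambda_L|c_{ij}|,\qquad b_j=\lambda_R|c_{ij}|,\qquad w_j=W_j\cdot c_{ij}.$$

The largest wave speed relative to the mesh is $\lambda_{ij}=\max(|\lambda_L-W_j\cdot n|,|\lambda_R-W_j\cdot n|)$. The viscosity of [1] is $d_{ij}=\max(\lambda_{ij},\lambda_{ji})|c_{ij}|$. Thus

$$w_j-d_{ij}\le a_j\le b_j\le w_j+d_{ij}. \tag{3}$$

For a pair $(\eta,q)$, define the conservative update

$$S(\eta,q)=M\eta(U_i)+\tau\sum\Big[w_j\eta(U_j)-q(U_j)\cdot c_{ij}+d_{ij}\big(\eta(U_j)-\eta(U_i)\big)\Big]. \tag{4}$$

In both versions the new state $U_i^+$ is defined, componentwise, by

$$M^+U_i^+=S(u,f). \tag{5}$$

### The theorem

Let $S_{ij}(t)$ be the intersection of the supports of $\varphi_i(\cdot,t)$ and $\varphi_j(\cdot,t)$. The CFL condition of [1] uses an upper bound $\lambda$ for all $\lambda_{ij},\lambda_{ji}$ with $j\in N$, and the quantities

$$\frac1{\underline h}=\max_{j,l}\big\|\,|\nabla\varphi_j(\cdot,t_l)|\,\big\|_{L^\infty(S_{ij}(t_l))},\qquad \overline m=\sum_l\omega_lm_i(t_l),$$

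$$\kappa=\frac1{\overline m}\sum_{j\ne i}\sum_l\omega_l\int_{S_{ij}(t_l)}\varphi_i(x,t_l)\,dx.$$

**Theorem.** *For either version, each of the following conditions implies the next:*

$$2\tau\,\frac{\lambda}{\underline h}\,\kappa\,\frac{\overline m}{M^+}\le1, \tag{C1}$$

$$2\tau\sum d_{ij}\le M^+, \tag{C2}$$

$$\tau\sum(d_{ij}-a_j)\le M. \tag{C3}$$

*Assume (C3), and let $B$ be a convex invariant set containing $U_i$ and all $U_j$, $j\in N$. Then*

$$U_i^+\in B,\qquad\text{and}\qquad M^+\eta(U_i^+)\le S(\eta,q)\quad\text{for every entropy pair }(\eta,q).$$

Under (C1), these are the two main theorems of [1], with a mass symbol and a sign corrected as explained in Section 5. Condition (C2) is the one tested in Algorithm 1 of [1].

## 3. Proof

### Step 1. The flux jump

For every entropy pair and every $j\in N$,

$$\big(q(U_j)-q(U_i)\big)\cdot c_{ij}\le b_j\eta(U_j)-a_j\eta(U_i)-(b_j-a_j)\eta(H_j). \tag{6}$$

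Indeed, for $u=v(x/t)$, inequality (1) reads $(q(v)\cdot n)'-\xi\,(\eta(v))'\le0$. The left side is the distributional derivative of

$$q(v(\xi))\cdot n-\xi\,\eta(v(\xi))+\int_0^\xi\eta(v).$$

This function is therefore nonincreasing, up to a null set. It is constant on each side of the fan, and comparing the two constants gives

$$\big(q(U_j)-q(U_i)\big)\cdot n\le\lambda_R\eta(U_j)-\lambda_L\eta(U_i)-\int_{\lambda_L}^{\lambda_R}\eta(v).$$

By Jensen's inequality, the integral is at least $(\lambda_R-\lambda_L)\eta(H_j)$. Multiplying by $|c_{ij}|$ gives (6).

### Step 2. The mass

In both versions,

$$M^+=M+\tau\sum w_j=S(1,0). \tag{7}$$

In version 1 this is the definition of $M^+$. In version 2, the mesh at time $t+s$ is the image of the mesh at time $t$ under $x\mapsto x+sV(x)$, where $V=\sum_jW_j\varphi_j(\cdot,t)$. The Jacobian determinant is positive, since it never vanishes and equals $1$ at $s=0$. Hence

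$$m_i(t+s)=\int\varphi_i(x,t)\det\big(I+s\nabla V(x)\big)\,dx .$$

So $m_i$ is a polynomial of degree at most $D$, and the coefficient of $s$ gives $m_i'(t)=\int\varphi_i\operatorname{div}V$. The quadrature is exact for $m_i'$. Therefore $M^+-M=\tau\sum_l\omega_lm_i'(t_l)=\tau\sum w_j$.

### Step 3. The substitution

By (2), we may replace $q(U_j)$ by $q(U_j)-q(U_i)$ in (4). Substituting (6) gives

$$\boxed{\;S(\eta,q)\ \ge\ \alpha\,\eta(U_i)+\sum\big[\beta_j\,\eta(U_j)+\gamma_j\,\eta(H_j)\big],\;} \tag{8}$$

where

$$\alpha=M-\tau\sum(d_{ij}-a_j),\qquad \beta_j=\tau(w_j+d_{ij}-b_j),\qquad \gamma_j=\tau(b_j-a_j).$$

These weights do not depend on $(\eta,q)$. We have $\beta_j,\gamma_j\ge0$ by (3), and $\alpha\ge0$ is exactly (C3). Now apply (8) three times.

- For $\pm(1,0)$, it is an equality. By (7), the weights sum to $M^+$.
- For $\pm(u_k,f_k)$, it is again an equality. By (5),
$$M^+U_i^+=\alpha U_i+\sum(\beta_jU_j+\gamma_jH_j). \tag{9}$$
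So $U_i^+$ is a convex combination of points of $B$, and $U_i^+\in B$.
- For any entropy pair, (9) and convexity show that the right side of (8) is at least $M^+\eta(U_i^+)$. This is the entropy inequality.

### Step 4. The time-step conditions

The definitions give $d_{ij}\le\lambda|c_{ij}|$ and $\sum|c_{ij}|\le\kappa\overline m/\underline h$. So (C1) implies (C2). By (3), (C2) and (7),

$$\tau\sum(d_{ij}-a_j)\le\tau\sum(2d_{ij}-w_j)\le M^+-\tau\sum w_j=M .$$

So (C2) implies (C3). ∎

## 4. Consequences and sharpness

**Global invariance.** Suppose all initial states lie in $B$, and (C3) holds at every index and every step. By induction, all states remain in $B$. So does the finite element solution, whose values are convex combinations of the states.

**Constant states.** By (2), (5) and (7), constant states are preserved without any CFL condition. Conversely, preservation of one nonzero constant state forces (7). Since singletons in $\mathcal A$ are invariant, the content of Step 2 is a necessary part of the theorem.

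**Sharpness.** For scalar linear transport $f(u)=u\,\mathbf b$ with $\mathbf b$ constant, we have $a_j=b_j=\mathbf b\cdot c_{ij}$. Then $\gamma_j=0$ and $\sum a_j=0$, and the weights do not depend on the states. Taking $U_i=1$ and $U_j=0$ in (9) gives $U_i^+=\alpha/M^+$.

Hence, for every mesh and mesh velocity, (C3) is necessary and sufficient for preserving $[0,1]$ for all data. Here it reads $\tau\sum d_{ij}\le M$, the classical positivity condition for a linear scheme. On a fixed mesh it allows twice the time step allowed by (C2).

## 5. Relation to the printed statements

The theorem differs from the text of [1] in three places, and each change is necessary. Nothing in this section is used in the proof, and the algorithms of [1] are unaffected.

### The sign of the entropy viscosity

The entropy inequalities in [1, §5.4] print the term $\sum d_{ij}(\eta(U_j)-\eta(U_i))$ with the sign opposite to that in (4). Taking $\eta=\pm u_k$ and comparing with (5), the printed inequalities would force $\sum d_{ij}(U_j-U_i)=0$. This fails for the data in the sharpness example whenever some $d_{ij}>0$. The intermediate computation in [1] has the sign used here.

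### The quadrature weights

The CFL estimate in [1] uses $\omega_l\ge0$ without stating it. To see why it is needed, take version 2 with $D=1$ and linear elements. Any weights with sum $1$ meet the exactness requirement, and $c_{i,i\pm1}=\pm\frac12$ and $\kappa=1$ regardless of the weights.

If $m_i(t)$ is not constant, signed weights can make $\overline m$ positive and arbitrarily small without changing the scheme. Then (C1) would restrict nothing, contrary to the sharpness example.

### The mass in the CFL condition for version 1

For version 2, (C1) is exactly the printed condition. For version 1, [1] prints the inherited mass $M=\mathfrak m_i^n$ in the numerator, where its argument gives the exact mass $\overline m=m_i^n=\int\psi_i$. The printed condition is thus

$$2\tau\,\frac{\lambda}{\underline h}\,\kappa\,\frac{M}{M^+}\le1. \tag{10}$$

When $M\ge\overline m$, (10) implies (C1) and our theorem applies. In general (10) is insufficient.

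**Proposition.** *There is a run of version 1, with valid meshes and positive masses, in which a step satisfying (10) at $i$ takes data in an invariant set $B$ to a state $U_i^+\notin B$.*

*Proof.* Take the scalar flux $f=0$, so that $a_j=b_j=0$, and let $B=[0,\infty)$. Use bilinear elements on the unit grid of $(\mathbb R/16\mathbb Z)^2$, with nodes labelled by integer pairs.

On a square grid of spacing $h$, we have $c_{ij}=\frac h3(j-i)$ for the four axial neighbours and $c_{ij}=\frac h{12}(j-i)$ for the four diagonal ones. Also $\kappa=3$ and $\underline h=h/\sqrt2$.

*Preparatory step.* Start with $U=1$ at the origin and $U=0$ at all other nodes. Let $z$ be $16$-periodic, with $z(x)=x$ on $[-4,4]$ and $z(x)=8-x$ on $[4,12]$. Take

$$\tau=1,\qquad W(x)=-s\,(z(x_1),z(x_2)),\qquad s=0.49.$$

The local theorem of [1] imposes no CFL condition on earlier steps.

The new mesh is a tensor grid with spacings $1\pm s$, and all new masses are at least $1-2s=0.02$. At nodes $k$ with $|k|_\infty\le3$, the new mass is exactly $0.02$ and the surrounding spacing is $h=0.51$.

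Since $W$ vanishes at the origin, $d_{0j}$ equals $s/3$ for axial neighbours and $s/6$ for diagonal ones. These sum to $2s$. By (5), the new state is $1$ at the origin, $d_{0j}/0.02>0$ at its eight neighbours, and $0$ elsewhere. All states lie in $B$.

*Failing step.* Now take $W\equiv(1,0)$, $\tau=0.05$ and $i=(1,0)$. Then $M^+=M=0.02$ and $\lambda=1$. The left side of (10) is $0.3\sqrt2/0.51<0.84$, so (10) holds.

Here $d_{ij}=|w_j|$ and $\sum d_{ij}=h$. The weight $\beta_j=\tau(w_j+|w_j|)$ is nonzero only at the three neighbours with first index $2$, where $U_j=0$. The identity (9) holds for any time step, and gives

$$0.02\,U_i^+=(0.02-0.05\cdot0.51)\,U_i=-0.0055\,U_i<0. \qquad ∎$$
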